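# Spectra of uniform hypergraphs and power hypergraphs via Newton numbers

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, van Dam, and Bu expressed the eigenvalue multiplicities of the power hypergraph $G^{(k)}$ as the solution of a Vandermonde system, and evaluated the multiplicity of the spectral radius. We prove a product formula for the characteristic polynomial of every uniform hypergraph, with arbitrary vertex and edge weights. Its factors are irreducible polynomials in the weights, indexed by connected induced subhypergraphs. Each exponent is the order of a finite group times a Newton number, which we express through fractional matchings. For power hypergraphs and generalized power hypergraphs, we evaluate all factors and exponents. This gives a closed formula for the multiplicity of every eigenvalue, including zero, and it gives the Laplacian and signless Laplacian characteristic polynomials as well.

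## 1. Introduction

Let $G=(V,E)$ be a graph and $k\ge3$. Enlarging every edge by $k-2$ vertices of its own gives the power hypergraph $G^{(k)}$. Chen, van Dam, and Bu [2] found its eigenvalues from those of the signed subgraphs of $G$. They then determined the exponents in its characteristic polynomial
$$\lambda^{\mu_0}\prod_i(\lambda^k-\sigma_i^2)^{\mu_i},$$
where $\sigma_i^2$ runs over the squares of the nonzero eigenvalues of all signed subgraphs [3, Theorem 5.1]. To obtain one $\mu_i$ from their theorem, one has to invert a Vandermonde matrix in all the $\sigma_i^2$ and count parity-closed walks of as many different lengths. For the spectral radius of a connected graph, they found the explicit value $k^{|E|(k-3)+|V|-1}$ [3, Theorem 7.2].

Bu, Chen, and Shi [1] evaluated one more exponent, that of the second-largest modulus, for $k\ge4$. Zheng [18] determined the multiplicity of the spectral radius of every connected uniform hypergraph, as conjectured by Fan [9]. Doğan, Tsigaridas, and Zafeirakopoulos [7] proved the lower bound on multiplicities of tensor eigenvalues conjectured by Hu and Ye. Entire characteristic polynomials are known for only a few classes. Lin and Bu [16] extended the Vandermonde method to vertex expansions of graphs. For hypertrees, Li, Su, and Fallat [15] obtained a product of matching polynomials of subtrees, which is the closest earlier formula to ours.

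We show that the characteristic polynomial of an arbitrary $k$-uniform hypergraph $H$ is
$$\phi_H(\lambda)=\prod_S\delta_{H[S]}(\lambda)^{\gamma(H[S])\,\nu_H(S)},$$
where $S$ runs over the vertex sets that induce connected subhypergraphs. The polynomial $\delta_{H[S]}$ and the integer $\gamma(H[S])$ depend only on $H[S]$. The integer $\nu_H(S)$ is given explicitly by the number of vertices outside $S$ and the edges that leave $S$. We prove the formula with indeterminate vertex and edge weights, and it is then the factorization into irreducible polynomials.

In general, the factors are described by a parametrization of their zero sets. For power hypergraphs they are products of determinants, and the result is as follows. If $\lambda^k=\sigma^2\neq0$, then the multiplicity of $\lambda$ as an eigenvalue of $G^{(k)}$ is
$$\sum_F m(F)\sum_{\pi}\operatorname{mult}(\sigma,F_\pi).$$
Here $F$ runs over the connected subgraphs of $G$ with at least one edge, $\pi$ runs over the switching classes of signs on $F$, and $m(F)$ is the elementary product (7.1). The multiplicities evaluated in [3] and [1] come from the terms in which $F$ misses no edge and one edge, respectively.

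The shape of our factorization, with a lattice index times a volume as exponent, is modelled on the factorization of the principal $A$-determinant by Gelfand, Kapranov, and Zelevinsky [11, Chapter 10]; see also Esterov [8]. Our factors are $A$-discriminants in their sense. We give a direct proof from Kouchnirenko's theorem [14] and the Poisson formula. The latter was applied to hypergraphs by Cooper and Dutle [5], and to the multiplicity of the spectral radius in [9, 18].

### 1.1. Organization of the paper

Section 2 collects the facts we need on resultants and Milnor numbers. Section 3 constructs the irreducible factors, and Section 4 defines the numbers $\nu_H(S)$. These are combined in Section 5 to prove the main result, Theorem 5.1.

In Section 6 we evaluate the exponents (Section 6.1) and the factors (Section 6.2) for generalized power hypergraphs. Section 7 reads off all multiplicities in Theorem 7.1 and treats the Laplacians.

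## 2. Preliminaries

Throughout, $H=(V,E)$ is a $k$-uniform hypergraph with $n$ vertices and $k\ge2$. The induced subhypergraph $H[S]$ consists of $S$ and the edges contained in $S$, and $H-o=H[V\setminus\{o\}]$. A single vertex is connected. We write $x^J=\prod_{v\in J}x_v$, and $\mathbb T_j$ for the group of $j$-th roots of unity. A property holds at a *general* point of an irreducible variety if it holds on a nonempty Zariski open subset.

### 2.1. The resultant of a weighted hypergraph

Give each vertex a weight $z_v$ and each edge a weight $w_e$, and put
$$f=\frac1k\sum_{v\in V}z_vx_v^k-\sum_{e\in E}w_ex^e,\qquad f_v=\frac{\partial f}{\partial x_v}=z_vx_v^{k-1}-\sum_{e\ni v}w_ex^{e\setminus\{v\}}.$$
A *solution* is a nonzero vector $x$ with $f_v(x)=0$ for all $v$. Let $R_H(z,w)$ be the resultant of the $f_v$, with $R_H=1$ if $V=\emptyset$. This polynomial vanishes exactly when there is a solution, and
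$$R_H(z,0)=\prod_{v\in V}z_v^{(k-1)^{n-1}};\tag{2.1}$$
see [6, Chapter 3].

The characteristic polynomial $\phi_H(\lambda)$ of the adjacency tensor [4, 17] is obtained by setting $z_v=\lambda$ and $w_e=1$. Multiplicities of eigenvalues are their multiplicities as roots of $\phi_H$. The Laplacian and signless Laplacian characteristic polynomials are obtained by setting $z_v=\lambda-d_v$, where $d_v$ is the degree of $v$, and $w_e=-1$ or $w_e=1$, respectively.

### 2.2. Milnor numbers and Newton numbers

The *Milnor number* $\mu(g,x)$ of a holomorphic function $g$ at a critical point $x$ is the dimension of the local ring at $x$ modulo the partial derivatives of $g$. It is at least $1$.

**Lemma 2.1.** *Let $o\in V$, and let $p=(z,w)$ be complex weights with $R_{H-o}(p)\ne0$. Let $p_t$ arise from $p$ by adding $t$ to $z_o$. Then the order of $R_H(p_t)$ at $t=0$ is $\sum_x\mu(f|_{x_o=1},x)$, where $x$ runs over the solutions at $p$ with $x_o=1$.*

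*Proof.* Setting $x_o=0$ in the $f_v$ with $v\neq o$ gives the system of $H-o$. By the Poisson formula [6, Chapter 3, Theorem 3.4], the algebra $\mathbb C[x]/(x_o-1,\ f_v:v\ne o)$ has finite dimension, and $R_H(p_t)$ is $R_{H-o}(p)^{k-1}$ times the determinant of multiplication by $f_o+t$ on it. By [6, Chapter 4, §2], this determinant is $\prod_x(t+f_o(x))^{\mu(f|_{x_o=1},x)}$, taken over the critical points $x$ of $f|_{x_o=1}$. Those with $f_o(x)=0$ are the solutions. ∎

Let $g=\sum_\alpha c_\alpha y^\alpha$ be a convergent power series in variables $y_u$, $u\in U$, with $g(0)=0$, that contains a pure power of each variable. Its *Newton polyhedron* is $\Gamma=\operatorname{conv}\{\alpha:c_\alpha\ne0\}+\mathbb R_{\ge0}^U$. The *Newton number* of $\Gamma$ is
$$\nu(\Gamma)=\sum_{J\subseteq U}(-1)^{|U\setminus J|}\,|J|!\,\operatorname{vol}_{|J|}(\mathbb R_{\ge0}^J\setminus\Gamma),$$
where the volume for $J=\emptyset$ is $1$. The series is *nondegenerate* if, for every compact face $\tau$ of $\Gamma$, the polynomial $g_\tau=\sum_{\alpha\in\tau}c_\alpha y^\alpha$ has no critical point in $(\mathbb C^*)^U$.

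**Lemma 2.2** (Kouchnirenko [14]). *If such a series $g$ is nondegenerate and has no linear terms, then $\mu(g,0)=\nu(\Gamma)$.*

We also use the standard fact that a general polynomial with a prescribed set of monomials is nondegenerate. To see it, fix $\tau$ and an exponent $\alpha\in\tau$. Since $g_\tau$ is weighted homogeneous of positive degree, it vanishes at its critical points. So if it has one in $(\mathbb C^*)^U$, then $-c_\alpha$ is a critical value of $y^{-\alpha}g_\tau-c_\alpha$. This Laurent polynomial does not depend on $c_\alpha$ and has finitely many critical values. Hence the degenerate coefficient vectors form a constructible set of smaller dimension.

## 3. The discriminant of a connected hypergraph

Let $K$ be a connected $k$-uniform hypergraph with vertex set $S$, and fix $o\in S$. Put
$$\gamma(K)=\bigl|\{\omega\in\mathbb T_k^S:\ \omega_o=1,\ \omega^e=1\text{ for all }e\in E(K)\}\bigr|.$$
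This number does not depend on $o$. It is the stabilizing index of Fan, Bao, and Huang [10].

Let $X=\{x\in(\mathbb C^*)^S:x_o=1\}\times\mathbb C^{E(K)}$, and define a map on $X$ by
$$\Psi(x,w)=(z,w),\qquad z_v=x_v^{-k}\sum_{e\ni v}w_ex^e.$$
Its image is the set of weights for which $K$ has a solution without zero entries. Let $\nabla_K$ be the Zariski closure of this image. We call $(x,w)$ *regular* if, for the weights $\Psi(x,w)$, the Hessian of $f|_{x_o=1}$ at $x$ is nonsingular.

The next proof recovers $x$ from the normal direction to $\nabla_K$, an idea that is standard for $A$-discriminants [11, 12].

**Lemma 3.1.** *The set $\nabla_K$ is the zero set of an irreducible polynomial $\Delta_K$. At a general point $p\in\nabla_K$, the fibre $\Psi^{-1}(p)$ consists of $\gamma(K)$ points, all regular, and $\partial\Delta_K/\partial z_v\ne0$ for every $v\in S$.*

*Proof.* If all entries of $x$ and $w$ are $1$, then $z_v=d_v$. The Hessian then has diagonal entries $(k-1)d_v$, and its $(u,v)$-entry is minus the number of edges containing $u$ and $v$. This is the Laplacian matrix of a connected multigraph with row and column $o$ removed, so it is nonsingular. Thus the regular points form a nonempty open subset of $X$.

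At a regular point, $d\Psi$ is injective. Indeed, a vector $(\dot x,\dot w)$ in its kernel has $\dot w=0$ and $\dot z=0$. Differentiating the identities $f_v=0$ then shows that the Hessian annihilates $\dot x$. Since $X$ is irreducible of dimension $|S|+|E(K)|-1$, it follows that $\nabla_K$ is an irreducible hypersurface.

The image of a proper closed subset of $X$ has smaller dimension than $\nabla_K$. So for general $p\in\nabla_K$, the fibre is nonempty, all its points are regular, and $d\Delta_K(p)\ne0$. Let $(x,w)$ be in the fibre. Euler's identity gives $f=0$ identically on $X$. Differentiating this and using $f_v=0$, we see that the linear form
$$\frac1k\sum_{v\in S}x_v^k\,dz_v-\sum_{e\in E(K)}x^e\,dw_e\tag{3.1}$$
vanishes on the image of $d\Psi$. This image is a hyperplane on which $d\Delta_K(p)$ also vanishes. Hence $d\Delta_K(p)$ is a nonzero multiple of (3.1), which proves the claim on the partial derivatives.

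If $(x',w)$ is in the same fibre, then its form (3.1) is proportional to that of $(x,w)$. The two forms are equal because $x_o=x_o'=1$. So $\omega_v=x'_v/x_v$ satisfies $\omega_o=1$, $\omega_v^k=1$, and $\omega^e=1$. Conversely, multiplying $x$ by such an $\omega$ does not change $\Psi(x,w)$. The fibre therefore has $\gamma(K)$ points. ∎

Since $R_K$ vanishes on $\nabla_K$, it is divisible by $\Delta_K$. By (2.1), we can scale $\Delta_K$ so that $\Delta_K(z,0)$ is a monomial with coefficient $1$. We call this $\Delta_K$ the *discriminant* of $K$, and we write $\delta_K(\lambda)$ for its value at $z_v=\lambda$, $w_e=1$. For a single vertex $v$, the discriminant is $z_v$.

## 4. The Newton number of a vertex set via fractional matchings

Let $\emptyset\ne S\subseteq V$ and $U=V\setminus S$. Let $\partial S$ be the set of edges that meet both $S$ and $U$. We call $S$ *closed* if no edge has exactly one vertex in $U$.

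For $q\in\mathbb R_{\ge0}^U$, consider the weighted fractional matching number with vertex capacities $q$,
$$M_S(q)=\max\Bigl\{\sum_{e\in\partial S}|e\cap S|\,\theta_e:\ \theta\in\mathbb R_{\ge0}^{\partial S},\ \sum_{e\ni u}\theta_e\le q_u\text{ for all }u\in U\Bigr\}.$$
With $|q|=\sum_uq_u$, define
$$\nu_H(S)=\sum_{J\subseteq U}(-1)^{|U\setminus J|}k^{|J|}\int_{\mathbb R_{\ge0}^J}\exp(-|q|-M_S(q))\,dq,\tag{4.1}$$
where the integral for $J=\emptyset$ is $1$. In particular, $\nu_H(V)=1$.

Let $\kappa$ be the signed measure on $[0,\infty)$ with density $k\exp(-t)$ and an atom of mass $-1$ at $0$. Its total mass is $k-1$. In terms of the product measure $\kappa^U$, the definition reads
$$\nu_H(S)=\int\exp(-M_S)\,d\kappa^U.\tag{4.2}$$

Write $\mathbf 1_J$ for the indicator vector of $J$, and let
$$\Gamma_S=\operatorname{conv}\bigl(\{k\mathbf 1_{\{u\}}:u\in U\}\cup\{\mathbf 1_{e\setminus S}:e\in\partial S\}\bigr)+\mathbb R_{\ge0}^U.$$

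**Lemma 4.1.** *If $S\neq V$, then $\nu_H(S)=\nu(\Gamma_S)$. If $S$ is not closed, then $\nu_H(S)=0$.*

*Proof.* A vector $q\ge0$ lies in $\Gamma_S$ if and only if there are $\theta_e,\eta_u\ge0$ with
$$\sum_e\theta_e\mathbf 1_{e\setminus S}+k\sum_u\eta_u\mathbf 1_{\{u\}}\le q,\qquad \sum_e\theta_e+\sum_u\eta_u\ge1.$$
For a given feasible $\theta$, the largest choice of $\eta$ gives
$$k\Bigl(\sum_e\theta_e+\sum_u\eta_u\Bigr)=|q|+\sum_e(k-|e\setminus S|)\theta_e=|q|+\sum_e|e\cap S|\theta_e.$$
Thus $q\in\Gamma_S$ if and only if $|q|+M_S(q)\ge k$. The function $|q|+M_S(q)$ is positively homogeneous of degree $1$, so
$$k^{|J|}\int_{\mathbb R_{\ge0}^J}\exp(-|q|-M_S(q))\,dq=|J|!\operatorname{vol}_{|J|}(\mathbb R^J_{\ge0}\setminus\Gamma_S).$$
This proves the first claim.

Now suppose that $e\setminus S=\{u\}$, and let $q'$ arise from $q$ by replacing $q_u$ with $0$. The edges through $u$ contribute at most $(k-1)q_u$ to $M_S(q)$, and the others at most $M_S(q')$. Both bounds are attained by taking an optimal $\theta$ for $q'$ and setting $\theta_e=q_u$. So $M_S(q)=(k-1)q_u+M_S(q')$. Since $\int\exp(-(k-1)t)\,d\kappa(t)=0$, the integral (4.2) vanishes. ∎

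To evaluate (4.2), we use the following rule. If $|J|=j\ge1$ and $\psi$ is bounded and continuous, then
$$\int\psi\bigl(\min_{u\in J}q_u\bigr)\,d\kappa^J=(k-1)^j\psi(0)+k^j\int_0^\infty(\psi(t)-\psi(0))\,j\exp(-jt)\,dt.\tag{4.3}$$
Indeed, $\psi(\min q)-\psi(0)$ vanishes when some coordinate is $0$, and the minimum of $j$ independent standard exponential variables has density $j\exp(-jt)$. For $\psi(t)=\exp(-(k-j)t)$ with $j\le k$, the value is
$$b_j=(k-1)^j-(k-j)k^{j-1}.\tag{4.4}$$

For example, suppose that the sets $e\setminus S$ with $e\in\partial S$ are pairwise disjoint, as they are for a connected set in a hypertree. Then $M_S(q)=\sum_{e\in\partial S}|e\cap S|\min_{u\in e\setminus S}q_u$, and so
$$\nu_H(S)=(k-1)^{|U|}\prod_{e\in\partial S}\frac{b_{|e\setminus S|}}{(k-1)^{|e\setminus S|}}.\tag{4.5}$$

## 5. The characteristic polynomial of uniform hypergraphs

Let $\mathcal C(H)$ be the family of nonempty sets $S\subseteq V$ for which $H[S]$ is connected.

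**Theorem 5.1.** *Let $H$ be a $k$-uniform hypergraph, $k\ge2$. The factorization of $R_H$ into irreducible polynomials over $\mathbb C$ is*
$$R_H=\prod_{S\in\mathcal C(H)}\Delta_{H[S]}^{\ \gamma(H[S])\,\nu_H(S)}.$$
*The number $\nu_H(S)$ is a positive integer if $S$ is closed, and is zero otherwise. In particular,*
$$\phi_H(\lambda)=\prod_{S\in\mathcal C(H)}\delta_{H[S]}(\lambda)^{\gamma(H[S])\,\nu_H(S)}.$$

*Proof.* Write $\Delta_S$ for $\Delta_{H[S]}$. By Lemma 3.1, it involves $z_v$ if and only if $v\in S$. So no two of these irreducible polynomials are proportional.

*Step 1: the possible factors.* Let $x$ be a solution for weights $p$, and let $S$ be the vertex set of any component of the subhypergraph induced by the support of $x$. If $v\in S\cap e$ and $x^{e\setminus\{v\}}\ne0$, then $e\subseteq S$. Hence $x|_S$ is a solution for $H[S]$ without zero entries, and $\Delta_S(p)=0$. By the Nullstellensatz, $R_H=C\prod_S\Delta_S^{m_S}$ for a constant $C$ and integers $m_S\ge0$. Setting $w=0$ gives $C=1$.

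*Step 2: a general point of one factor.* Fix $S\in\mathcal C(H)$ and $o\in S$. Let $U=V\setminus S$, and let $E'$ be the set of edges not contained in $S$. Extend the map $\Psi$ of $H[S]$ by the identity on the weights of $U$ and $E'$. This gives a dominant map from $X\times\mathbb C^U\times\mathbb C^{E'}$ to the zero set $Z$ of $\Delta_S$ in $\mathbb C^V\times\mathbb C^E$. Both varieties are irreducible, and they have the same dimension.

To a point of the domain with $x$-coordinate $\xi$, attach the polynomial
$$g_\xi(y)=\frac1k\sum_{u\in U}z_uy_u^k-\sum_{e\in E'}w_e\,\xi^{e\cap S}y^{e\setminus S}.$$
As $z_u$ and $w_e$ vary, the coefficients of its distinct monomials take arbitrary values. So outside a proper closed subset of the domain, all these coefficients are nonzero and $g_\xi$ is nondegenerate. The image of that subset is not dense in $Z$. Also, $R_{H-o}$ is nonzero and does not involve $z_o$, so it is not divisible by $\Delta_S$. By Lemma 3.1, we can therefore choose $p\in Z$ such that:

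1. $R_{H-o}(p)\ne0$, and $\Delta_{S'}(p)\ne0$ for all $S'\ne S$;
2. $\partial\Delta_S/\partial z_o\ne0$ at $p$, and the fibre over $p$ consists of $\gamma(H[S])$ points $\xi$, all regular;
3. for each such $\xi$, the polynomial $g_\xi$ is nondegenerate, and all the monomials $y_u^k$ and $y^{e\setminus S}$ occur in it.

By 1 and 2, $m_S$ is the order of $R_H(p_t)$ at $t=0$, and Lemma 2.1 applies. By 1 and Step 1, every solution at $p$ has support exactly $S$. Thus the solutions with $x_o=1$ are the vectors $(\xi,0)$ for which $\xi$ is in the fibre and $0$ is a critical point of $g_\xi$.

If $S$ is not closed, then every $g_\xi$ has a linear term. So there are no solutions, and $m_S=0=\nu_H(S)$ by Lemma 4.1. If $S$ is closed, then all $\gamma(H[S])$ vectors $(\xi,0)$ are solutions. It remains to show that $h=f|_{x_o=1}$ has Milnor number $\nu_H(S)$ at each of them. This will also show that $\nu_H(S)$ is a positive integer.

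*Step 3: the Milnor number.* If $S=V$, then the Milnor number is $1$ by regularity. So let $U\ne\emptyset$. Write $x'$ for the variables in $S\setminus\{o\}$ and $y$ for those in $U$. Let $h_S(x')$ be the polynomial $f$ of $H[S]$ at $x_o=1$. With new variables $\eta_e$, and still with $x_o=1$, put
$$\Phi(x',\eta)=h_S(x')-\sum_{e\in\partial S}w_e\,x^{e\cap S}\eta_e.$$
Then $h(x',y)$ is the sum of $\Phi(x',\eta(y))$ and a polynomial in $y$ alone, where $\eta_e(y)=y^{e\setminus S}$.

By regularity and the implicit function theorem, the equations $\partial\Phi/\partial x'=0$ have a unique holomorphic solution $x'=\chi(\eta)$ near $\eta=0$ with $\chi(0)=\xi$. Both $h_S$ and its differential vanish at $\xi$, so
$$\Phi(\chi(\eta),\eta)=-\sum_{e\in\partial S}w_e\,\xi^{e\cap S}\eta_e+(\text{terms of degree at least 2 in }\eta).\tag{5.1}$$
Let $g(y)=h(\chi(\eta(y)),y)$. In the local ring at $(\xi,0)$, the derivatives $\partial h/\partial x'$ generate the same ideal as the entries of $x'-\chi(\eta(y))$. Modulo this ideal, $\partial h/\partial y_u$ equals $\partial g/\partial y_u$. Hence $\mu(h,(\xi,0))=\mu(g,0)$.

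The Newton polyhedron of $g_\xi$ is $\Gamma_S$. This follows from 3, because for an edge $e\subseteq U$ the vector $\mathbf 1_e$ is the average of the $k\mathbf 1_{\{u\}}$ with $u\in e$. By (5.1), every exponent of $g-g_\xi$ is the sum of a point of $\Gamma_S$ and a nonzero nonnegative vector. Such an exponent lies in $\Gamma_S$. It lies on no compact face, since a compact face is the set of minima of a linear form with positive coefficients.

Thus $g$ has Newton polyhedron $\Gamma_S$ and agrees with $g_\xi$ on all compact faces, so it is nondegenerate. It has no linear terms because $S$ is closed. Lemmas 2.2 and 4.1 now give $\mu(g,0)=\nu_H(S)$. ∎

The theorem gives information on multiplicities even when the discriminants are not computed. For example, the single vertices contribute a power of $\lambda$, and (4.5) applies to them if any two edges share at most one vertex.

**Corollary 5.2.** *If any two edges of $H$ share at most one vertex, then the multiplicity of $0$ as a root of $\phi_H$ is at least*
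$$(k-1)^{n-1}\sum_{v\in V}\Bigl(1-\frac{k^{k-2}}{(k-1)^{k-1}}\Bigr)^{d_v}.$$

For the next section, put $\overline\Delta_K=\Delta_K(z,w)/\Delta_K(z,0)$. This is a polynomial in $w$ that equals $1$ at $w=0$, and it is identically $1$ for a single vertex. By (2.1), Theorem 5.1 can be written as
$$R_H=\prod_{v\in V}z_v^{(k-1)^{n-1}}\prod_{S\in\mathcal C(H),\,|S|>1}\overline\Delta_{H[S]}^{\ \gamma(H[S])\,\nu_H(S)}.\tag{5.2}$$

## 6. The characteristic polynomial of generalized power hypergraphs

Let $G$ be a graph, let $k\ge3$ and $1\le s\le k/2$, and put $c=k-2s$. Take pairwise disjoint sets $B_u$ of size $s$ for $u\in V(G)$, and $C_e$ of size $c$ for $e\in E(G)$. The *generalized power hypergraph* $H=G^{k,s}$ [13] has the union of these sets as its vertex set, and has the edge $B_u\cup B_v\cup C_e$ for each $e=uv$. Thus $n=s|V(G)|+c|E(G)|$. The case $s=1$ is $G^{(k)}$, and the case $c=0$ is the vertex expansion studied in [16].

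Let $\mathcal F(G)$ be the set of connected subgraphs of $G$ with at least one edge; isomorphic subgraphs are not identified. The hypergraphs $H[S]$ in (5.2) are the $F^{k,s}$ with $F\in\mathcal F(G)$. If $c\ge1$, then each $F$ occurs once. If $c=0$, then only the induced $F$ occur, each once.

### 6.1. The exponents

For $F\in\mathcal F(G)$, let $e_j(F)$ be the number of edges in $E(G)\setminus E(F)$ with exactly $j$ ends in $V(F)$. For $u\notin V(F)$, let $d_F(u)$ be the number of neighbours of $u$ in $V(F)$. Put
$$a=(k-1)^c,\qquad b=a-2sk^{c-1},$$
and, with $0^0=1$,
$$\nu(F)=a^{e_0(F)}\,b^{e_2(F)}\prod_{u\in V(G)\setminus V(F)}\Bigl[\Bigl((k-1)^s-\frac{k^s}2\Bigr)a^{d_F(u)}+\frac{k^s}2\,b^{d_F(u)}\Bigr].\tag{6.1}$$
If $c\le1$, then $b=0$, so $\nu(F)=0$ unless $F$ is induced. Finally, let $j(F)=s$ if $F$ is bipartite, and $j(F)=1$ otherwise.

**Lemma 6.1.** *Let $F\in\mathcal F(G)$ and $H[S]=F^{k,s}$. Then $\nu_H(S)=\nu(F)$, and*
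$$\gamma(F^{k,s})=\begin{cases}k^{s|V(F)|+(c-1)|E(F)|-1},&c\ge1,\\ 2j(F)\,k^{(s-1)|V(F)|-1},&c=0.\end{cases}$$

*Proof.* We partition the complement of $S$ into parts of three kinds. Each set $e\setminus S$ with $e\in\partial S$ lies in one part, so $M_S$ is a sum over the parts and (4.2) is a product over them.

The first kind is $C_e$, for an edge $e$ with no end in $V(F)$. It does not affect $M_S$ and contributes $a$. The second kind is $C_e$, for an edge $e\notin E(F)$ with both ends in $V(F)$; this requires $c\ge1$. It adds $2s\min_{C_e}q$ to $M_S$, and contributes $b_c=b$ by (4.4).

The third kind is $B_u\cup C_{e_1}\cup\dots\cup C_{e_d}$, where $u\notin V(F)$ and $e_1,\dots,e_d$ are the $d=d_F(u)$ edges from $u$ to $V(F)$. It adds
$$s\min\bigl(\min_{B_u}q,\ r\bigr),\qquad\text{where } r=\sum_{i=1}^d\min_{C_{e_i}}q,$$
to $M_S$. Here a minimum over the empty set is $\infty$. By (4.3), integration over the coordinates in $B_u$ gives
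$$(k-1)^s+k^s\int_0^\infty\bigl(\exp(-s\min(t,r))-1\bigr)s\exp(-st)\,dt=(k-1)^s-\frac{k^s}2+\frac{k^s}2\exp(-2sr).$$
Integration over the other coordinates turns $1$ into $a^d$ and $\exp(-2sr)$ into $b^d$. This also holds for $c=0$, where $a=1$ and $b=0$. Hence $\nu_H(S)=\nu(F)$.

Next, $k\gamma(F^{k,s})$ counts the $\omega\in\mathbb T_k^S$ with product $1$ on each edge. If $c\ge1$, then $\omega$ can be chosen freely except at one vertex of each $C_e$, where it is determined. If $c=0$, then the condition is $\omega^{B_u}\omega^{B_v}=1$ for all $uv\in E(F)$. This leaves $k=2s$ choices for the family $(\omega^{B_u})_u$ if $F$ is bipartite, and $2$ choices otherwise. Each choice comes from $k^{(s-1)|V(F)|}$ vectors $\omega$. ∎

### 6.2. The discriminants

Let $F\in\mathcal F(G)$. For vertex weights $\ell_u$ and edge weights $y_e$ on $F$, let $L=\operatorname{diag}(\ell_u)$, let $Y$ be the symmetric weighted adjacency matrix, and put
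$$D_F(\ell,y)=\det(I-L^{-1}Y).$$
We tie these weights to those of $F^{k,s}$ by
$$\ell_u^s=z^{B_u},\qquad\begin{cases}y_e^{2s}=w_e^k/z^{C_e},&c\ge1,\\ y_e=w_e,&c=0.\end{cases}\tag{6.2}$$

We also need a family $\Pi(F)$ of functions $\pi:E(F)\to\mathbb T_{2s}$.

* If $c\ge1$, then $\Pi(F)$ contains one function from each switching class. Switching replaces $\pi_{uv}$ by $\epsilon_u\pi_{uv}\epsilon_v$, with all $\epsilon_u=\pm1$. For $s=1$, these are the usual switching classes of signed graphs on $F$.
* If $c=0$, then fix a primitive $2s$-th root of unity $\varepsilon$. The family $\Pi(F)$ consists of the functions $\pi_{uv}=\varepsilon^{i_u+i_v}$, one for each $i\in\{0,\dots,s-1\}^{V(F)}$, with repetitions retained.

**Lemma 6.2.** *Let $K=F^{k,s}$. Under (6.2), the product $\prod_{\pi\in\Pi(F)}D_F(\ell,\pi y)$ equals $\overline\Delta_K$ if $c\ge1$, and $\overline\Delta_K^{\,j(F)}$ if $c=0$.*

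*Proof.* Apply Theorem 5.1 to the connected $2$-uniform hypergraph $F$. Its only nonempty closed set is $V(F)$, and $\gamma(F)=1$, so $\det(L-Y)$ is irreducible. It is not a monomial, so $D_F$ is prime in the Laurent polynomial ring $\mathcal A=\mathbb C[\ell^{\pm1},y^{\pm1}]$.

Let $\Omega=\mathbb T_s^{V(F)}\times\mathbb T_{2s}^{E(F)}$ if $c\ge1$, and $\Omega=\mathbb T_s^{V(F)}\times\{1\}$ if $c=0$. This group acts on $\mathcal A$ by scaling $\ell$ and $y$. Its ring of invariants $\mathcal B$ is the Laurent polynomial ring in the left sides of (6.2). Let $N\in\mathcal B$ be the product of the distinct $\Omega$-conjugates of $D_F$. We first show that $N=\overline\Delta_K$.

The conjugates are polynomials in $y$ that equal $1$ at $y=0$, so no two distinct ones differ by a unit of $\mathcal A$. If $N=PQ$ in $\mathcal B$, then $D_F$ divides one factor in $\mathcal A$, say $P$. By invariance, all conjugates divide $P$, so $Q$ is a unit. Thus $N$ is irreducible in $\mathcal B$.

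Now embed $\mathcal B$ in $\mathbb C[z^{\pm1},w^{\pm1}]$ by (6.2). As generators of this ring, the right sides of (6.2) can replace one variable $z_i$ from each $B_u$ and one from each $C_e$ (or the variables $w_e$, if $c=0$). So it is a Laurent polynomial ring over $\mathcal B$, and $N$ remains irreducible in it.

Consider a point $(z,w)=\Psi(x,w)$ with no zero coordinate. Such points are dense in $\nabla_K$. For $e=uv$, put $t_e=w_ex^{B_u}x^{B_v}x^{C_e}$, and let $T_u=\sum_{e\ni u}t_e$. The equations $f_i=0$ say that
$$z_ix_i^k=T_u\quad(i\in B_u),\qquad z_ix_i^k=t_e\quad(i\in C_e).$$
Choose $\tau_u$ with $\tau_u^{2s}=(x^{B_u})^k$, taking $\tau_u=x^{B_u}$ if $c=0$. The equations give
$$T_u^s=z^{B_u}\tau_u^{2s},\qquad t_e^k=w_e^k(\tau_u\tau_v)^{2s}\,t_e^c/z^{C_e}.$$
Hence $\ell_u=T_u/\tau_u^2$ and $y_e=t_e/(\tau_u\tau_v)$ satisfy (6.2). Moreover, $(Y\tau)_u=T_u/\tau_u=\ell_u\tau_u$. So $D_F(\ell,y)=0$, and $N$ vanishes at $(z,w)$.

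It follows that $\overline\Delta_K$ divides $N$. It is not a unit, since it vanishes at these points. So the two differ by a unit. Both are polynomials in $w$ that equal $1$ at $w=0$, and therefore $N=\overline\Delta_K$.

It remains to list the conjugates. Expanding the determinant shows that $D_F$ is a polynomial in the monomials $y_{uv}^2/(\ell_u\ell_v)$ for edges $uv$, and $y^{E(C)}/\ell^{V(C)}$ for cycles $C$. These monomials occur in $D_F$ with coefficients $-1$ and $-2$. So an element of $\Omega$ fixes $D_F$ if and only if it fixes all of them. Note also that
$$D_F\bigl((\epsilon_u^{-2}\ell_u),y\bigr)=D_F\bigl(\ell,(\epsilon_u\epsilon_vy_{uv})\bigr)\qquad\text{for }\epsilon\in\mathbb T_{2s}^{V(F)}.\tag{6.3}$$

Let $c\ge1$. By (6.3), every conjugate has the form $D_F(\ell,\pi y)$. A function $\pi$ fixes $D_F$ if and only if it is a sign function with product $1$ on each cycle, that is, a switching of the constant function $1$. So $\Pi(F)$ lists each conjugate once.

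Let $c=0$. By (6.3), the product over $\Pi(F)$ is the product of $D_F(\zeta\ell,y)$ over all $\zeta\in\mathbb T_s^{V(F)}$. Such a $\zeta$ fixes $D_F$ if and only if it has product $1$ on the vertices of each edge and of each cycle. There are $s$ such $\zeta$ if $F$ is bipartite, and one otherwise. So each conjugate is listed $j(F)$ times. ∎

Define
$$m(F)=\begin{cases}k^{s|V(F)|+(c-1)|E(F)|-1}\,\nu(F),&c\ge1,\\ 2k^{(s-1)|V(F)|-1}\,\nu(F),&c=0.\end{cases}\tag{6.4}$$
Substituting Lemmas 6.1 and 6.2 into (5.2) gives the following theorem. For $c=0$, the subgraphs that are not induced have $m(F)=0$ and may be included.

**Theorem 6.3.** *Let $G^{k,s}$ have complex weights $(z,w)$ with all $z_i\ne0$, and let $\ell$ and $y$ be any weights on $G$ that satisfy (6.2). Then*
$$R_{G^{k,s}}(z,w)=\prod_iz_i^{(k-1)^{n-1}}\prod_{F\in\mathcal F(G)}\ \prod_{\pi\in\Pi(F)}D_F(\ell,\pi y)^{m(F)}.$$

## 7. The multiplicities of all eigenvalues of a power hypergraph

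Let $A(F_\pi)$ be the symmetric adjacency matrix of $F$ with edge weights $\pi$. Let $\operatorname{mult}(\sigma,F_\pi)$ be the algebraic multiplicity of $\sigma$ as an eigenvalue of this matrix.

**Theorem 7.1.** *Let $G$ be a graph, $k\ge3$, and $1\le s\le k/2$. For $\lambda\ne0$, choose any $\sigma$ with $\sigma^{2s}=\lambda^k$, taking $\sigma=\lambda$ if $k=2s$. Then*
$$\phi_{G^{k,s}}(\lambda)=\lambda^{n(k-1)^{n-1}}\prod_{F\in\mathcal F(G)}\ \prod_{\pi\in\Pi(F)}\det\bigl(I-\sigma^{-1}A(F_\pi)\bigr)^{m(F)}.$$
*The multiplicity of $\lambda$ is*
$$\sum_{F\in\mathcal F(G)}m(F)\sum_{\pi\in\Pi(F)}\operatorname{mult}(\sigma,F_\pi),$$
*and the multiplicity of $0$ is*
$$n(k-1)^{n-1}-\frac k{2s}\sum_{F\in\mathcal F(G)}m(F)\sum_{\pi\in\Pi(F)}\bigl(|V(F)|-\operatorname{mult}(0,F_\pi)\bigr).$$

*Proof.* For $z_i=\lambda$ and $w_e=1$, the weights $\ell_u=\lambda$ and $y_e=\lambda/\sigma$ satisfy (6.2). So the product formula follows from Theorem 6.3.

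Near a nonzero $\lambda$, the chosen $\sigma$ extends to a holomorphic function of $\lambda$ with nonzero derivative. Each determinant therefore vanishes to order $\operatorname{mult}(\sigma,F_\pi)$.

Finally, suppose that $A(F_\pi)$ has $r$ nonzero eigenvalues, counted with multiplicity. As $\lambda\to0$, the modulus of the corresponding determinant is asymptotic to a positive constant times $|\lambda|^{-kr/(2s)}$. This gives the order at $0$. ∎

For the power hypergraph $G^{(k)}$, the exponents are
$$m(F)=k^{|E(F)|(k-3)+|V(F)|-1}\,a^{e_0(F)}\,b^{e_2(F)}\prod_{u\notin V(F)}\frac{(k-2)a^{d_F(u)}+k\,b^{d_F(u)}}2,\tag{7.1}$$
with $a=(k-1)^{k-2}$ and $b=a-2k^{k-3}$.

Let $G$ be connected. Then $m(G)=k^{|E(G)|(k-3)+|V(G)|-1}$, which is the multiplicity of the spectral radius found in [3]. If $F$ arises by deleting an edge that lies on a cycle, then $m(F)=m(G)\bigl((k-1)^{k-2}k^{3-k}-2\bigr)$. If it arises by deleting a pendant vertex, then $m(F)=m(G)\bigl((k-1)^{k-1}k^{2-k}-1\bigr)$. These are the two constants in the formula of Bu, Chen, and Shi [1] for the second-largest modulus.

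Theorem 7.1 also covers $k=3$, which that formula excludes. In this case only induced subgraphs contribute. If $N(F)$ is the set of vertices outside $F$ with a neighbour in $F$, then (7.1) becomes
$$m(F)=3^{|V(F)|-1}\,2^{|E(G)|-|E(F)|+|V(G)|-|V(F)|-2|N(F)|}.$$

For example, let $G=K_4$ and $k=3$. Each of the six edges has $m=24$ and spectrum $\{\pm1\}$. Each of the four triangles has $m=36$ and two switching classes, with spectra $\pm\{2,-1,-1\}$. The whole graph has $m=27$ and eight switching classes: two with spectra $\pm\{3,-1,-1,-1\}$, and six with spectrum $\{\pm\sqrt5,\pm1\}$. So the $3$-power hypergraph of $K_4$ has characteristic polynomial
$$\lambda^{2096}(\lambda^3-1)^{675}(\lambda^3-4)^{144}(\lambda^3-5)^{162}(\lambda^3-9)^{27}.$$
Its third and sixth spectral moments are $6912$ and $27648$, in agreement with [3, Proposition 4.8].

The same exponents govern the Laplacian spectra. We state the case $s=1$. Let $\mathsf D_F$ be the diagonal matrix of the degrees in $G$ of the vertices of $F$.

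**Corollary 7.2.** *Let $k\ge3$, let $\lambda$ differ from $1$ and from all degrees of $G$, and let $\theta^2=(1-\lambda)^{2-k}$. Then the Laplacian characteristic polynomial of $G^{(k)}$ at $\lambda$ is*
$$\Bigl((\lambda-1)^{(k-2)|E(G)|}\prod_{u\in V(G)}(\lambda-d_u)\Bigr)^{(k-1)^{n-1}}\prod_{F\in\mathcal F(G)}\ \prod_{\pi\in\Pi(F)}\det\bigl(I-\theta(\lambda I-\mathsf D_F)^{-1}A(F_\pi)\bigr)^{m(F)},$$
*with $m(F)$ as in (7.1). The same formula with $\theta^2=(\lambda-1)^{2-k}$ gives the signless Laplacian characteristic polynomial.*

*Proof.* In Theorem 6.3, take $z_u=\lambda-d_u$ on $V(G)$ and $z_i=\lambda-1$ on the added vertices. Take $w_e=-1$ for the Laplacian and $w_e=1$ for the signless Laplacian. Then $\ell_u=\lambda-d_u$ and $y_e=\theta$ satisfy (6.2). ∎

## References

[1] C. Bu, L. Chen, and Y. Shi. On the second-largest modulus among the eigenvalues of a power hypergraph. *Advances in Applied Mathematics*, 176:103052, 2026.

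[2] L. Chen, E.R. van Dam, and C. Bu. All eigenvalues of the power hypergraph and signed subgraphs of a graph. *Linear Algebra and its Applications*, 676:205–210, 2023.

[3] L. Chen, E.R. van Dam, and C. Bu. Spectra of power hypergraphs and signed graphs via parity-closed walks. *Journal of Combinatorial Theory, Series A*, 207:105909, 2024.

[4] J. Cooper and A. Dutle. Spectra of uniform hypergraphs. *Linear Algebra and its Applications*, 436:3268–3292, 2012.

[5] J. Cooper and A. Dutle. Computing hypermatrix spectra with the Poisson product formula. *Linear and Multilinear Algebra*, 63:956–970, 2015.

[6] D. Cox, J. Little, and D. O'Shea. *Using Algebraic Geometry*, second edition. Springer, 2005.

[7] M.L. Doğan, E. Tsigaridas, and Z. Zafeirakopoulos. Resultant multiplicity via projective degrees and applications to tensor eigenvalues. arXiv:2609.01268, 2026.

[8] A. Esterov. Discriminant of system of equations. arXiv:1110.4060, 2011.

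[9] Y.-Z. Fan. The multiplicity of eigenvalues of nonnegative tensors and hypergraphs. arXiv:2410.20830, 2024.

[10] Y.-Z. Fan, Y.-H. Bao, and T. Huang. Eigenvariety of nonnegative symmetric weakly irreducible tensors associated with spectral radius and its application to hypergraphs. *Linear Algebra and its Applications*, 564:72–94, 2019.

[11] I.M. Gelfand, M.M. Kapranov, and A.V. Zelevinsky. *Discriminants, Resultants, and Multidimensional Determinants*. Birkhäuser, 1994.

[12] M.M. Kapranov. A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map. *Mathematische Annalen*, 290:277–285, 1991.

[13] M. Khan and Y.-Z. Fan. On the spectral radius of a class of non-odd-bipartite even uniform hypergraphs. *Linear Algebra and its Applications*, 480:93–106, 2015.

[14] A.G. Kouchnirenko. Polyèdres de Newton et nombres de Milnor. *Inventiones Mathematicae*, 32:1–31, 1976.

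[15] H. Li, L. Su, and S. Fallat. On a relationship between the characteristic and matching polynomials of a uniform hypertree. *Discrete Mathematics*, 347:113915, 2024.

[16] G. Lin and C. Bu. Spectral moments and characteristic polynomials of vertex expansion hypergraphs of graphs. arXiv:2609.05897, 2026.

[17] L. Qi. Eigenvalues of a real supersymmetric tensor. *Journal of Symbolic Computation*, 40:1302–1324, 2005.

[18] Y.-N. Zheng. On two conjectures in spectral hypergraph theory. arXiv:2601.04514, 2026.
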